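\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\fA}{\widehat{\A}}
\newcommand{\At}{\A^{+\Theta}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ul}{2\pi\sqrt{-1}}
\newcommand{\vr}{V_\R}
\newcommand{\vdr}{V^*_\R}
\newcommand{\ct}{\mathrm{CT}}
\newcommand{\td}{\mathrm{Todd}}
\newcommand{\vx}{\mathrm{vx}}
\newcommand{\nbc}{\mathrm{NBC}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ict}[1]{\operatorname*{iCT}_{#1}}
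\newcommand{\catc}{\C_\A[\check\Theta]}

\begin{document}
\title[The residue theorem for rational trigonometric sums]
{A short proof of the residue theorem for rational trigonometric sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note is about finite sums like
\begin{equation}\label{eq:first}
\sum\frac1{(1-\omega)(1-\eta)(1-\omega\eta)}=\frac{(k-1)(k-2)}6,
\quad \omega^k=\eta^k=1,\;\;\omega,\eta,\omega\eta\neq1.
\end{equation}
In general, one takes a rational function on a complex torus with poles
on finitely many hypertori, and adds up its values at those points of a
finite subgroup which avoid the hypertori. The best known examples are
Verlinde's sums \cite{Ver}.

Szenes \cite[Theorem 4.2]{Sz} expressed such sums through iterated
constant terms at the vertices of the arrangement of hypertori. He used
the result to match Verlinde's formula with the Riemann--Roch numbers
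computed by Bismut and Labourie. Later applications may be found in
\cite{LM,ST}.

The proof in \cite{Sz} treats the case of rank one, then product
arrangements and two changes of lattice, and ends with an induction by
deletion and restriction. The induction rests on a partial fraction
algorithm for trigonometric functions, developed further in \cite{SV}.
This algorithm has to preserve a decay condition at every move, and it
creates new poles which must be removed afterwards. The companion
formula for infinite rational sums \cite{bern} was reproved in
\cite{BV,BBV}, but we know of no different proof of the trigonometric
theorem.

We give a direct proof, in which all of these reductions are replaced by
one identity and one integral. We shift each factor of the denominator
by its own parameter $s_j$. The shifted sum is evaluated by applying an
identity of Lagrange type to its Fourier coefficients. We then integrate
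the result over the torus $|s_j|=\epsilon^j$, using a Cauchy formula in
one variable. On one side of the equation, the integral discards the
lattice points lying on the arrangement. On the other side, it discards
the bases containing a broken circuit, and turns the remaining ones into
the required iterated constant terms.

Several ingredients come from earlier work. The Fourier series of the
Todd function (Lemma~\ref{thm:fourier}) is due to Brion and Vergne
\cite{BV}, who also recover rational sums as constant terms of shifted
ones. Formulas with one parameter per linear form and one term per basis
were given for partition functions in \cite{BVvp}, and for rational sums
by Komori, Matsumoto and Tsumura \cite{KMT}. The latter is the closest
antecedent of our Proposition~\ref{thm:generic}.
Lemma~\ref{thm:lagrange} is familiar from multivariate interpolation
\cite{CY,DR}. Lemma~\ref{thm:dual}, Proposition~\ref{thm:indep} and
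Lemma~\ref{thm:box} are from \cite{bern,Sz}, and lexicographic
perturbation is a standard device. What we believe to be new is the
argument of Steps 3 and 4 below.

All of the statements just listed are proved here. Apart from textbook
analysis and convexity, we quote only the classical description of the
top cohomology of an arrangement complement. It serves only to pass from
no-broken-circuit bases to arbitrary orthogonal bases.

In \S\ref{sec:ct} we define the constant terms and check that their sum
is independent of the choices made. The theorem is stated and proved in
\S\ref{sec:trig}.

\section{Toric arrangements and constant terms}\label{sec:ct}

\subsection{Notation and Conventions}
We mostly follow the notation of \cite{Sz}, which we cite with the
numbering of the arXiv version. Let $V$ be a complex vector space of
dimension $n$. Let $\Theta\subset\Gamma$ be lattices of rank $n$
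spanning a real form $\vr$ of $V$, with duals
$\Gamma^*\subset\Theta^*\subset\vdr$. The linear part of an affine form
$y$ is denoted by $y^\circ$. We write $e(z)=e^{\ul\,z}$ and
$e_y=e\circ y$.

Let $\A$ be an essential affine arrangement compatible with the
lattices. Thus $\A$ is cut out by a finite set $\fA$ of affine forms,
whose linear parts are primitive elements of $\Theta^*$ and span $V^*$.
The constants $y-y^\circ$ are arbitrary complex numbers. The periodic
arrangement $\At$ consists of the hyperplanes $\{y=m\}$ with $y\in\fA$,
$m\in\Z$, and $U$ is its complement. Denote by $\A_p$ the set of
hyperplanes of $\At$ through a point $p$, and call $p$ a \emph{vertex}
if $\cap\A_p=\{p\}$. The vertices modulo $\Theta$ form a finite set
$\vx(\A/\Theta)$.

The ring $\catc$ is generated by the functions $e_w$, $w\in\Theta^*$,
and $(1-e_y)^{-1}$, $y\in\fA$. An element of $\vdr$ is \emph{special} if
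it is the sum of an element of $\Gamma^*$ and a real linear combination
of at most $n-1$ of the forms $y^\circ$, $y\in\fA$.

\subsection{Iterated constant terms}
Fix a vertex $p$. A \emph{basis at $p$} is an ordered $n$-tuple
$\ba=(H_1,\dots,H_n)$ of elements of $\A_p$ with intersection $\{p\}$.
Its \emph{flag} is the sequence of subspaces $H_i\cap\dots\cap H_n$,
$i=1,\dots,n$. Choose affine forms $x_i$ defining $H_i$, and set
\[
\alpha_\ba=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n},\qquad
\ict\ba F=\ct_{x_1}\cdots\ct_{x_n}F.
\]
Here $F$ is meromorphic near $p$ with poles on $\A_p$, and $\ct_{x_i}$
takes the constant term of the Laurent expansion in $x_i$, the earlier
variables being fixed and generic.

Let $T_\ba$ be the torus $\{|x_i|=r_i,\;i=1,\dots,n\}$, where $r_1$ and
the ratios $r_{i+1}/r_i$ are sufficiently small. On $T_\ba$, a form
defining a hyperplane of $\A_p$ equals
\begin{equation}\label{eq:lead}
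c\,x_i(1+\rho),\quad c\in\C\setminus\{0\},\;|\rho|<1,
\end{equation}
where $x_i$ is the first coordinate that occurs in it. Expanding the
factors $1/(1+\rho)$ in geometric series gives
\begin{equation}\label{eq:torus}
\ict\ba F=\frac1{(\ul)^n}\int_{T_\ba}F\,\alpha_\ba.
\end{equation}

Put $U_p=V\setminus\cup\A_p$. A set $\bB$ of bases at $p$ is an
\emph{orthogonal basis} if $|\bB|=\dim H^n(U_p,\C)$, and no reordering
of an element of $\bB$ has the same flag as a different element.

Given a linear order on $\A_p$, let $\nbc(\A_p)$ be the set of
\emph{no-broken-circuit bases}. These are the increasing bases $\ba$
with the following property:
\begin{equation}\label{eq:nbc}
\text{no $H\in\A_p$ contains }\;
\bigcap\{G\in\ba\mid G\text{ comes after }H\}.
\end{equation}
We use the following classical fact \cite[Chapters 3 and 5]{OT}:
\emph{the span $\Omega^n_p$ of the forms $\alpha_\ba$ maps
isomorphically onto $H^n(U_p,\C)$, and its dimension is $|\nbc(\A_p)|$.}

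\begin{lem}\label{thm:dual}
The set $\nbc(\A_p)$ is an orthogonal basis. For any orthogonal basis
$\bB$, the cycles $(\ul)^{-n}T_\ba$ and the forms $\alpha_\ba$,
$\ba\in\bB$, are dual bases of $H_n(U_p,\C)$ and $\Omega^n_p$.
\end{lem}
\begin{proof}
By \eqref{eq:nbc}, if $S$ is a nonempty subset of a no-broken-circuit
basis, then the first hyperplane containing $\cap S$ is the first member
of $S$. Suppose that $\ba,\bb\in\nbc(\A_p)$ and a reordering of $\bb$
has the flag of $\ba=(H_1,\dots,H_n)$. Then $H_i$, being the first
hyperplane containing $H_i\cap\dots\cap H_n$, belongs to $\bb$ for every
$i$. Hence $\ba=\bb$.

Now let $\ba,\bb\in\bB$. By \eqref{eq:lead}, the $j$th factor of
$\alpha_\bb$ is cohomologous on $T_\ba$ to some
$dx_{\sigma(j)}/x_{\sigma(j)}$. Thus $\int_{T_\ba}\alpha_\bb=0$ unless
$\sigma$ is a permutation. In that case a reordering of $\bb$ is
triangular in the coordinates $x_i$, so it has the flag of $\ba$, and
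$\bb=\ba$. Since $\int_{T_\ba}\alpha_\ba=(\ul)^n$ and
$|\bB|=\dim\Omega_p^n$, the lemma follows.
\end{proof}

\subsection{The Todd function}
Let $\by=(y_1,\dots,y_n)$ be forms from $\fA$ with independent linear
parts. Choose nonzero integers $k_i$ such that
$z_i=k_iy_i^\circ\in\Gamma^*$, and let
$\Box=\{\sum\nu_iz_i\mid 0<\nu_i<1\}$. Volumes are normalized so that
$\vdr/\Gamma^*$ has volume $1$. For $u\in\vdr$ and $v\in V$, put
\[
E_\by(u,v)=\frac1{\vol\Box}\sum_{w\in(u+\Gamma^*)\cap\Box}e_w(v)\;
\prod_{i=1}^n\frac{\ul\,k_i}{e_{z_i}(v)-1}.
\]

\begin{lem}\label{thm:fourier}
Fix $v$ with $z_i(v)\notin\Z$ for all $i$. As a function of $u$,
$E_\by(u,v)$ is bounded, $\Gamma^*$-periodic and continuous at
nonspecial points. In $L^2(\vdr/\Gamma^*)$ we have
\begin{equation}\label{eq:fourier}
E_\by(u,v)=\sum_{\gamma\in\Gamma}
\frac{e_u(\gamma)}{\prod_{i=1}^n y_i^\circ(v-\gamma)}.
\end{equation}
\end{lem}
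\begin{proof}
The first assertion is clear, since for nonspecial $u$ the set
$u+\Gamma^*$ misses the boundary of $\Box$. Unfolding the sum over $w$,
we find that the Fourier coefficient of index $\gamma$ is
\[
\prod_{i=1}^n\frac{\ul\,k_i}{e_{z_i}(v)-1}
\int_0^1e\bigl(\nu z_i(v-\gamma)\bigr)\,d\nu
=\prod_{i=1}^n\frac{k_i}{z_i(v-\gamma)}.\qedhere
\]
\end{proof}

Two functions which agree almost everywhere agree at every point where
both are continuous. So an identity between Fourier series of this kind
holds pointwise at nonspecial $u$. In particular, $E_\by(u,\cdot)$ does
not depend on the $k_i$ for such $u$. The case of rank one reads
\begin{equation}\label{eq:psi}
\psi_\nu(z):=\frac{\ul\,e(\nu z)}{e(z)-1}
=\sum_{m\in\Z}\frac{e(\nu m)}{z-m},\qquad z\notin\Z,
\end{equation}
with convergence in $L^2$ on the interval $0<\nu<1$.

Now let $t\in\Theta^*$ and $\mu\in\vdr$ be such that $u=t-\mu$ is
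nonspecial, and set $\tau=e_t|_\Gamma$. If $\ba$ is the basis at $p$
defined by the forms $x_i=k_i(y_i-y_i(p))$, then its \emph{Todd
function} \cite[\S3]{Sz} is
\[
\td_\mu(\Gamma,\ba,\tau)=
\frac{\sum\{e_{\tilde t}\mid \tilde t\in t+\Gamma^*,\;
\tilde t-\mu\in\Box\}}{\vol\Box}
\prod_{i=1}^n\frac{\ul\,x_i}{e_{x_i^\circ}-1}.
\]
It is holomorphic near $p$. Comparing the definitions, we see that
\begin{equation}\label{eq:todd}
\td_\mu(\Gamma,\ba,\tau)\,\alpha_\ba
=e_\mu\,E_\by(u,\cdot)\,dy_1\wedge\dots\wedge dy_n.
\end{equation}

\begin{prop}\label{thm:indep}
For $f\in\catc$, the number
\[
\widetilde{\ct}{}^{\,p}_{\mu,\tau}(f)=
\sum_{\ba\in\bB}\ict\ba\bigl(\td_\mu(\Gamma,\ba,\tau)f\bigr)
\]
is the same for all orthogonal bases $\bB$ at $p$.
\end{prop}
\begin{proof}
By \eqref{eq:fourier}, the $\gamma$th Fourier coefficient of
$E_\by\,dy_1\wedge\dots\wedge dy_n$ is the translate of $\alpha_\ba$ by
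$\gamma-p$. Hence every linear relation among the $\alpha_\ba$ also
holds among the forms \eqref{eq:todd}. Representing homology classes by
cycles $C$ close to $p$, we obtain a bilinear form
\[
(C,\alpha_\ba)\mapsto\int_C f\,\td_\mu(\Gamma,\ba,\tau)\,\alpha_\ba
\]
on $H_n(U_p,\C)\times\Omega^n_p$. By \eqref{eq:torus} and
Lemma~\ref{thm:dual}, the number in question is the value of this form
on the canonical diagonal element of $H_n(U_p,\C)\otimes\Omega_p^n$.
\end{proof}

The last description is the invariant definition of the deformed
constant term in \cite{Sz}. As $f$ and the $e_{\tilde t}$ are
$\Theta$-periodic, it depends only on $p$ modulo $\Theta$.

\section{The residue theorem}\label{sec:trig}

\subsection{The main result}
For $f\in\catc$, let $\Delta_f$ be the set of those $\mu\in\vdr$ for
which
\[
\lim_{r\to+\infty}(e_\mu f)\bigl(\sqrt{-1}\,(a+rb)\bigr)=0
\]
for all nonzero $b\in\vr$ and all $a\in\vr$ off the poles. (Only generic
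$a$ will be used.) The sum to be computed is
\[
Z_f^{\A\Gamma/\Theta}(\tau)=
\sum_{\gamma\in(\Gamma\cap U)/\Theta}\tau(\gamma)f(\gamma).
\]

\begin{thm}[{\cite[Theorem 4.2]{Sz}}]\label{thm:main}
Let $f\in\catc$ and $\mu\in\Delta_f$. Let $t\in\Theta^*$ be such that
$t-\mu$ is not special, and set $\tau=e_t|_\Gamma$. Then, for any choice
of orthogonal bases $\bB_p$ at the vertices,
\begin{equation}\label{eq:main}
Z_f^{\A\Gamma/\Theta}(\tau)=(-1)^n\sum_{p\in\vx(\A/\Theta)}\;
\sum_{\ba\in\bB_p}\ict\ba\bigl(\td_\mu(\Gamma,\ba,\tau)f\bigr).
\end{equation}
\end{thm}

\begin{rem}
In the arXiv version of \cite{Sz}, the sign $(-1)^n$ is missing from the
display of Theorem 4.2, although it appears in the rational case and in
the application to Verlinde's formula. It is needed. For $\Theta=\Z$,
$\Gamma=\Z/k$, $f=1/(1-e_x)$, $t=0$ and $\mu=x/2$, the sum is $(k-1)/2$,
while the constant term is $-(k-1)/2$.
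\end{rem}

\begin{ex}\label{ex:a2}
The sum \eqref{eq:first} corresponds to $\fA=\{x,y,x+y\}$,
$\Theta=\Z^2$, $\Gamma=\Theta/k$, $t=0$ and
$f=1/\bigl((1-e_x)(1-e_y)(1-e_{x+y})\bigr)$. The origin is the only
vertex modulo $\Theta$, and we may take $\mu=x/2+y/3$. With
$\phi(x)=\ul\,kx/(1-e(-kx))$, the right hand side of \eqref{eq:main} is
\[
\ict{x,\,y}\phi(x)\phi(y)f+\ict{x,\,x+y}\phi(x)\phi(x+y)f
=\frac{(k-1)(k-2)}6.
\]
\qed
\end{ex}

\subsection{The proof}
We write $u=t-\mu$ throughout.

\medskip\noindent\textbf{Step 1.}
We first bring $f$ to product form. Write
\[
f=\frac{P}{\prod_{j=1}^N(e_{y_j}-1)},\qquad P=\sum_w\lambda_we_w,
\]
where $w$ runs over a finite subset of $\Theta^*$, the $\lambda_w$ are
nonzero, and $y_1,\dots,y_N\in\fA$, repetitions being allowed.
Multiplying the numerator and the denominator by extra factors, we
arrange that \emph{every} element of $\fA$ occurs among the $y_j$.

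\begin{lem}\label{thm:box}
For each $w$ occurring in $P$, we have $\mu+w=\sum_j\nu_jy_j^\circ$ for
some $\nu\in(0,1)^N$.
\end{lem}
\begin{proof}
The support function of the polytope $D=\sum_j[0,1]\,y_j^\circ$ is
$h(b)=\sum_j\max(y_j^\circ(b),0)$. Fix a nonzero $b\in\vr$ and let
$M=\max_w(\mu+w)(b)$. Consider the point $\sqrt{-1}\,(a-rb)$ as
$r\to+\infty$. There the denominator of $f$ is $O(e^{2\pi rh(b)})$, and
$\mu\in\Delta_f$, so $e_\mu P=o(e^{2\pi rh(b)})$. On the other hand,
distinct exponentials are linearly independent, so for generic $a$ we
have $e_\mu P\sim ce^{2\pi rM}$ with $c\neq0$. Thus $M<h(b)$ for all
$b\neq0$. Hence each $\mu+w$ lies in the interior of $D$, which is the
image of the open cube $(0,1)^N$.
\end{proof}

Both sides of \eqref{eq:main} are linear in $f$, so we may treat the
terms of $P$ one at a time. Dropping a constant factor and abbreviating
$\psi_{\nu_j}$ to $\psi_j$, we may therefore assume that
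\begin{equation}\label{eq:reduced}
e_\mu f=\prod_{j=1}^N\psi_j(y_j),\qquad
u=t'-\sum_{j=1}^N\nu_jy_j^\circ,
\end{equation}
where $\nu\in(0,1)^N$ and $t'=t+w\in\Theta^*$.

\medskip\noindent\textbf{Step 2.}
The only algebraic identity we need is the following.

\begin{lem}\label{thm:lagrange}
Let $\ell_1,\dots,\ell_N$ be affine forms whose linear parts span $V^*$,
and no $n+1$ of which have a common zero. Let $I$ run over the
$n$-element sets of indices with independent linear parts, and let $q_I$
be the common zero of the $\ell_i$, $i\in I$. Then
\[
\frac1{\ell_1\cdots\ell_N}=\sum_I
\frac1{\prod_{i\in I}\ell_i\,\prod_{j\notin I}\ell_j(q_I)}.
\]
\end{lem}
\begin{proof}
If $N>n$, choose $I$ and $j\notin I$, and write
$\ell_j-\sum_{i\in I}c_i\ell_i=\ell_j(q_I)\neq0$. Divide this by
$\ell_1\cdots\ell_N$. This expresses $1/(\ell_1\cdots\ell_N)$ through
fractions in which either $\ell_j$ or an $\ell_i$ with $c_i\neq0$ is
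missing, so that the remaining linear parts still span. By induction,
$1/(\ell_1\cdots\ell_N)=\sum_IC_I/\prod_{i\in I}\ell_i$ with constants
$C_I$. To find $C_I$, clear the denominators and evaluate at $q_I$.
\end{proof}

\medskip\noindent\textbf{Step 3.}
Next we evaluate the sum with shifted poles. A \emph{marked vertex} is a
pair $(I,p)$, where $I\subset\{1,\dots,N\}$ indexes a basis
$(y_i^\circ)_{i\in I}$ of $V^*$, and $p\in V$ satisfies $y_i(p)\in\Z$
for all $i\in I$. There are finitely many of these modulo $\Theta$.
Given a marked vertex and $s\in\C^N$, define $p_s\in V$ by
\[
y_i(p_s)=y_i(p)+s_i,\qquad i\in I.
\]
We write $E_I$ for $E_\by$ with $\by=(y_i)_{i\in I}$.

\begin{prop}\label{thm:generic}
As meromorphic functions of $s$,
\begin{multline}\label{eq:generic}
\sum_{\gamma\in\Gamma/\Theta}e_u(\gamma)
\prod_{j=1}^N\psi_j\bigl(y_j(\gamma)-s_j\bigr)\\
=(-1)^n\sum_{(I,p)\bmod\Theta}E_I(u,p_s)
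\prod_{i\in I}e\bigl(\nu_iy_i(p)\bigr)
\prod_{j\notin I}\psi_j\bigl(y_j(p_s)-s_j\bigr).
\end{multline}
\end{prop}
\begin{proof}
Fix $s$ outside a countable union of hyperplanes, so that every term of
\eqref{eq:generic} is regular at $s$, and the forms
$\ell_j=y_j-s_j-m_j$ satisfy the hypotheses of Lemma~\ref{thm:lagrange}
for every $m\in\Z^N$. Keep $t'$ fixed and let $\nu$ vary in $(0,1)^N$,
with $u$ given by \eqref{eq:reduced}. Both sides of \eqref{eq:generic}
are continuous at our original $\nu$, where $u$ is nonspecial. So it is
enough to prove that they are equal in $L^2((0,1)^N)$.

By \eqref{eq:psi}, the left hand side is
\begin{equation}\label{eq:series}
\sum_{(\gamma,m)\in(\Gamma\times\Z^N)/\Theta}
\frac{e_u(\gamma)\,e(\nu\cdot m)}
{\prod_{j=1}^N\bigl(y_j(\gamma)-s_j-m_j\bigr)}.
\end{equation}
Here $\theta\in\Theta$ acts by $\gamma\mapsto\gamma+\theta$,
$m_j\mapsto m_j+y_j^\circ(\theta)$, and the numerator is invariant
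because $t'\in\Theta^*$. For each of the finitely many classes of
$\gamma$, the numerators are orthonormal in $L^2((0,1)^N)$. Hence any
series with these numerators and square summable coefficients converges
in $L^2$, to a sum independent of the order of the terms.

Apply Lemma~\ref{thm:lagrange}, evaluated at $\gamma$, to each term of
\eqref{eq:series}. This splits the series into finitely many series, one
for each $I$. In the one belonging to $I$, define $p$ by $y_i(p)=m_i$,
$i\in I$. Then $q_I=p_s$ and $\ell_i(\gamma)=-y_i^\circ(p_s-\gamma)$ for
$i\in I$. Since $\Theta$ acts on $p$ by translation, we may sum over $p$
modulo $\Theta$ and let $\gamma\in\Gamma$ and the $m_j\in\Z$,
$j\notin I$, run freely. The contribution of $(I,p)$ is then
\[
(-1)^n\prod_{i\in I}e\bigl(\nu_iy_i(p)\bigr)\sum_{\gamma,\,(m_j)}
\frac{e_u(\gamma)}{\prod_{i\in I}y_i^\circ(p_s-\gamma)}
\prod_{j\notin I}\frac{e(\nu_jm_j)}{y_j(p_s)-s_j-m_j}.
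\]
The last sum is a product of the series \eqref{eq:fourier} and
\eqref{eq:psi}. Its coefficients are therefore square summable, which
justifies the splitting. Finally,
$\nu\mapsto(u,(\nu_j)_{j\notin I})$ is an invertible affine change of
variables, and each factor involves its own variables. So the product
converges in $L^2$ to
$E_I(u,p_s)\prod_{j\notin I}\psi_j(y_j(p_s)-s_j)$.
\end{proof}

\medskip\noindent\textbf{Step 4.}
It remains to remove the shifts. We do this with a Cauchy formula for
$\psi=\psi_\nu$.

\begin{lem}\label{thm:cauchy}
For $0<r<1/2$,
\[
\frac1{\ul}\oint_{|s|=r}\psi(s)\,\psi(z-s)\,ds=
\begin{cases}
\psi(z),&\dist(z,\Z)>r,\\
0,&\dist(z,\Z)<r.
\end{cases}
\]
\end{lem}
\begin{proof}
The poles of $\psi$ are the integers. They are simple, the residue at
$0$ is $1$, and $\psi(z+m)=e(\nu m)\psi(z)$ for $m\in\Z$. Thus for
$z\notin\Z$ the integrand has residue $\psi(z)$ at $s=0$. If $|z-m|<r$,
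there is exactly one more pole inside the circle, at $s=z-m$, with
residue $-e(\nu m)\psi(z-m)=-\psi(z)$. The case $z\in\Z$ follows by
continuity.
\end{proof}

Multiply \eqref{eq:generic} by $\prod_{j=1}^N\psi_j(s_j)\,ds_j/(\ul)$
and integrate over
\[
|s_j|=\epsilon^j,\qquad j=1,\dots,N,
\]
where $\epsilon>0$ is sufficiently small. Only finitely many terms are
involved, and the estimates below show that each is regular on this
torus.

On the left hand side, Lemma~\ref{thm:cauchy} kills the term of $\gamma$
if some $y_j(\gamma)$ is an integer, that is, if $\gamma\notin U$.
Otherwise it gives
$e_u(\gamma)\prod_j\psi_j(y_j(\gamma))=\tau(\gamma)f(\gamma)$. The total
is $Z_f^{\A\Gamma/\Theta}(\tau)$.

On the right hand side, fix $(I,p)$. The point $p_s$ depends only on the
$s_i$ with $i\in I$, and $E_I(u,p_s)$ is regular when these are small
and nonzero. We integrate first over the $s_j$ with $j\notin I$. Writing
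$y_j^\circ=\sum_{i\in I}c_{ji}y_i^\circ$, we have
\[
y_j(p_s)=y_j(p)+\sum_{i\in I}c_{ji}s_i.
\]
Say that $j\notin I$ \emph{obstructs} $(I,p)$ if $y_j(p)\in\Z$ and
$c_{ji}=0$ for all $i<j$. There are two cases.
\begin{itemize}
\item If $j$ obstructs, then $\dist(y_j(p_s),\Z)=O(\epsilon^{j+1})$. By
Lemma~\ref{thm:cauchy}, the integral over $s_j$ vanishes.
\item If not, then either $y_j(p)\notin\Z$, or the sum above is
dominated by a term $c_{ji}s_i$ with $i<j$. In both events
$\dist(y_j(p_s),\Z)\geq c\,\epsilon^{j-1}$ with $c>0$ independent of
$\epsilon$, and the integral over $s_j$ is $\psi_j(y_j(p_s))$.
\end{itemize}
So only the unobstructed marked vertices contribute. For $i\in I$ we
have $e(\nu_iy_i(p))\,\psi_i(s_i)=\psi_i(y_i(p_s))$. By
\eqref{eq:reduced}, the contribution of an unobstructed $(I,p)$ is
therefore $(-1)^n$ times
\[
\frac1{(\ul)^n}\oint(e_\mu f)(p_s)\,E_I(u,p_s)\prod_{i\in I}ds_i.
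\]
Let $\ba$ be the basis at $p$ formed by the hyperplanes
$\{y_i=y_i(p)\}$, $i\in I$, in increasing order of $i$. Then $p_s$
sweeps out $T_\ba$. By \eqref{eq:todd} and \eqref{eq:torus}, the last
expression equals $\ict\ba(\td_\mu(\Gamma,\ba,\tau)f)$.

To identify the bases that occur, fix $p$. Each hyperplane of $\A_p$ is
$\{y_j=y_j(p)\}$ for one or more indices $j$ with $y_j(p)\in\Z$. Order
$\A_p$ by the least such index. If $i\in I$ is not the least index of
its hyperplane, then that least index obstructs. So an unobstructed $I$
consists of least indices. Moreover, if an index obstructs, then so does
the least index of its hyperplane. For a set $I$ of least indices,
having no obstruction is thus exactly condition \eqref{eq:nbc}.

This proves \eqref{eq:main} with $\bB_p=\nbc(\A_p)$. By
Lemma~\ref{thm:dual} and Proposition~\ref{thm:indep}, it then holds for
all orthogonal bases, and Theorem~\ref{thm:main} is proved.\qed

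\begin{ex}
In Example~\ref{ex:a2}, take $(y_1,y_2,y_3)=(x,y,x+y)$. There are three
marked vertices, all at the origin. For $I=\{2,3\}$ the point
$y_1(p_s)=s_3-s_2$ lies inside the circle $|s_1|=\epsilon$, so this term
disappears. For $I=\{1,2\}$ and $I=\{1,3\}$, the points $s_1+s_2$ and
$s_3-s_1$ lie outside the circles of radii $\epsilon^3$ and
$\epsilon^2$, respectively. These two terms become the two iterated
constant terms displayed there.\qed
\end{ex}

\end{document}
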